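\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Bounding $|\zeta(\tfrac12+it)|$ by the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent A classical theorem of Littlewood \cite{Littlewood} asserts that if
the Riemann Hypothesis (RH) is true, then
\[
|\zeta(\tfrac12+it)| \ll \exp\Big(C\frac{\log t}{\log\log t}\Big)
\]
for some constant $C$ and all large $t$. Numerical values of $C$ were given by
Ramachandra and Sankaranarayanan \cite{RS} and by Soundararajan \cite{Moment}.
The best constant known is due to Chandee and Soundararajan \cite{CS}, who
showed that any $C>\frac12\log 2=0.346\ldots$ is admissible.

Their proof, which follows the treatment of $S(t)$ by Goldston and Gonek
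\cite{GG}, applies the explicit formula to a minorant of $\log(1+4/u^2)$ with
compactly supported Fourier transform. The minorant is supplied by the theory
of extremal functions of Carneiro and Vaaler \cite{CV}. Later proofs
\cite{CC,CCM,CM} sharpen the error term, and they too combine the explicit
formula with extremal functions. The simplest that we know, and the closest to
ours, is that of Carneiro and Milinovich \cite{CM}. Using the extremal minorant
of the Poisson kernel, they bound $-\re\frac{\zeta'}{\zeta}(\frac12+a+it)$ in
terms of $(\log t)/(x^a+1)$ and a sum over the prime powers up to $x$. They
then integrate over $a$, and estimate the resulting sum over prime powers.

The purpose of this note is to show that the maximum modulus principle gives the
bound $(\log t)/(x^a+1)$ directly. This leads to a short proof of Theorem~1.1
of \cite{CS}, with its original error term, which needs no explicit formula,
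extremal functions or Fourier analysis. The primes enter only through the
trivial bound for $\zeta'/\zeta(s)$ in $\re s>1$.

\begin{thm}[Chandee and Soundararajan]\label{zetabound}
If RH holds, then for all large $t$
\[
|\zeta(\tfrac12+it)| \ll \exp\Big(\frac{\log 2}{2}\frac{\log t}{\log\log t}
+O\Big(\frac{\log t\,\log\log\log t}{(\log\log t)^2}\Big)\Big).
\]
\end{thm}

The argument is a relative of Littlewood's deduction of the Lindel\"of
hypothesis from RH, in which the Borel--Carath\'eodory and three circles
theorems are applied to $\log\zeta$ (see \S14.2 of \cite{T}). We start instead
from the well-known fact that, on RH, the logarithmic derivative of Riemann's
$\xi$-function has positive real part to the right of the critical line (see
\cite{Lag1}). We map its values into the unit disc, sending $\frac12\log t$ to
the origin, and apply the convexity argument to the bounded function so
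obtained. Without the scaling by $\frac12\log t$, this function is
$(\xi-\xi')/(\xi+\xi')$, which is familiar from the work of Lagarias
\cite{Lag2} and Suzuki \cite{Suzuki} on Hilbert spaces attached to $\xi$.

\section{Proof of Theorem \ref{zetabound}}

\noindent Write $\xi(s)=(s-1)\pi^{-s/2}\Gamma(\frac s2+1)\zeta(s)$. This is an
entire function, and on RH its zeros have the form $\frac12+i\gamma$ with
$\gamma$ real. We need two standard formulas in the half-plane $\re s>\frac12$.
The first follows from the Hadamard product for $\xi$ (see Chapter~12 of
\cite{D}):
\begin{equation}\label{positive}
\re\frac{\xi'}{\xi}(s)=\sum_{\gamma}\re\frac{1}{s-\frac12-i\gamma}\ge 0.
\end{equation}
The second follows from the definition of $\xi$ and Stirling's formula: for
$s\ne1$,
\begin{equation}\label{stirling}
\frac{\xi'}{\xi}(s)=\frac12\log|s|+\frac{\zeta'}{\zeta}(s)+\frac1{s-1}+O(1).
\end{equation}

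Let $t$ be large, and put
\[
F(z)=\frac{2}{\log t}\,\frac{\xi'}{\xi}(\tfrac12+it+z).
\]
By \eqref{positive} the real part of $F$ is non-negative for $\re z>0$, and
\eqref{stirling} will show that $F$ is close to $1$ a little to the right of
$z=\frac12$. The next Proposition, whose proof occupies Section~3, interpolates
between these two facts.

\begin{prop}\label{mainprop}
Let $F$ be any analytic function with $\re F\ge0$ in the half-plane $\re z>0$.
Suppose that for some $b>0$ and $x>1$ we have
\begin{equation}\label{hyp}
(ex)^b\,|F(z)-1|\le|1+z| \qquad\text{whenever } \re z=b.
\end{equation}
Then for $0<a\le b$
\[
1-\re F(a)\le\frac{2}{x^a+1}.
\]
\end{prop}

We shall use this with
\[
\delta=\frac1{\log\log t},\qquad b=\frac12+\delta,\qquad
x=(\delta^2\log t)^2.
\]
To check \eqref{hyp}, let $\re z=b$ and $s=\frac12+it+z$, so that
$\re s=1+\delta$. Then $|s-1|\ge\delta$, and
\[
\Big|\frac{\zeta'}{\zeta}(s)\Big|\le\sum_{n=2}^\infty
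\frac{\Lambda(n)}{n^{1+\delta}}=-\frac{\zeta'}{\zeta}(1+\delta)\ll\frac1\delta .
\]
Since $|s|$ and $t$ both exceed $1$, we also have
$\big|\log|s|-\log t\big|\le|s-it|\le|1+z|$. Thus \eqref{stirling} gives
\[
|F(z)-1|\ll\frac{|1+z|}{\delta\log t},
\]
uniformly on the whole line $\re z=b$. Now $x^\delta\le(\log t)^{2\delta}=e^2$,
so that $(ex)^b\le e^3\delta^2\log t$. The left side of \eqref{hyp} is
therefore $O(\delta|1+z|)$, and \eqref{hyp} holds once $t$ is large.

Combining the Proposition with \eqref{stirling}, we obtain for $0<a\le b$
\begin{equation}\label{logder}
-\re\frac{\zeta'}{\zeta}(\tfrac12+a+it)
=\frac{\log t}{2}\big(1-\re F(a)\big)+O(1)\le\frac{\log t}{x^a+1}+O(1).
\end{equation}
We may suppose that $\zeta(\frac12+it)\neq0$. Integrating \eqref{logder} over
$0<a\le b$, and noting that $\int_0^\infty(x^a+1)^{-1}\,da=(\log2)/\log x$, we
find that
\begin{equation}\label{mainbound}
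\log|\zeta(\tfrac12+it)|\le\log2\,\frac{\log t}{\log x}
+\log|\zeta(\tfrac12+b+it)|+O(1).
\end{equation}
Here $|\zeta(\frac12+b+it)|\le\zeta(1+\delta)\ll\log\log t$ and
$\log x=2\log\log t-4\log\log\log t$, and the Theorem follows.

\section{Proof of Proposition \ref{mainprop}: The maximum modulus principle}

\noindent We follow the usual proof of Hadamard's three lines theorem. For
$\re z>0$ define
\[
w(z)=\frac{1-F(z)}{1+F(z)},\qquad h(z)=\frac{(ex)^z}{1+z}\,w(z).
\]
Since $\re F\ge0$, both functions are analytic, and we have $|w|\le1$ as well
as $|w|\le|F-1|$.

Let $0<\epsilon<a\le b$, and consider the rectangle $\epsilon\le\re z\le b$,
$|\im z|\le(ex)^b$. On its right side $|h|\le1$, by \eqref{hyp} and the bound
$|w|\le|F-1|$. The bound $|w|\le1$ shows that $|h|\le1$ on the two horizontal
sides, and that $|h|\le(ex)^\epsilon$ on the left side. By the maximum modulus
principle $|h(a)|\le(ex)^\epsilon$, and letting $\epsilon\to0$ we get
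\[
|w(a)|\le(1+a)(ex)^{-a}\le x^{-a}.
\]
Finally $F=(1-w)/(1+w)$, and so
\[
\re F(a)=\frac{1-|w(a)|^2}{|1+w(a)|^2}\ge\frac{1-|w(a)|}{1+|w(a)|}
\ge\frac{1-x^{-a}}{1+x^{-a}}=1-\frac{2}{x^a+1}.
\]
This proves the Proposition, and completes the proof of
Theorem~\ref{zetabound}.

\section{Discussion}

\noindent An example explains why we arrive at the same constant as \cite{CS}.
Fix $b>0$, define $X$ by $X^b=1+2(ex)^b$, and take $F(z)=(X^z-1)/(X^z+1)$, so
that $w(z)=X^{-z}$. This function satisfies the hypotheses of
Proposition~\ref{mainprop}, and as $x\to\infty$
\[
\int_0^b(1-F(a))\,da=\int_0^b\frac{2\,da}{X^a+1}\sim\frac{2\log2}{\log x}.
\]
Thus no smaller constant can be extracted from those hypotheses alone. If we
write $X=e^{2\pi\Delta}$, then the poles of $F$, which play the role of the
zeros of $\zeta$, have ordinates $(n-\frac12)/\Delta$ with $n\in\mathbb Z$.
These are the points at which the minorant used in \cite{CS} interpolates
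$\log(1+4/u^2)$.

The factor $\log\log\log t$ in Theorem~\ref{zetabound} was removed in \cite{CC}
and \cite{CCM}. Proposition~\ref{mainprop} gives this refinement too, if in
place of the trivial bounds on $\re s=1+\delta$ we quote a classical estimate.
By Theorem~14.5 of \cite{T}, on RH both $\frac{\zeta'}{\zeta}(\frac34+iu)$ and
$\log|\zeta(\frac34+iu)|$ are $O(\sqrt{\log(2+|u|)})$ for real $u$. By
\eqref{stirling}, the function $F$ of Section~2 then satisfies
$|F(z)-1|\ll|1+z|/\sqrt{\log t}$ on $\re z=\frac14$. Hence \eqref{hyp} holds
with $b=\frac14$ and $x=c(\log t)^2$ for a small constant $c>0$, and
\eqref{mainbound} becomes
\[
\log|\zeta(\tfrac12+it)|\le\frac{\log2}{2}\frac{\log t}{\log\log t}
+O\Big(\frac{\log t}{(\log\log t)^2}\Big).
\]
The explicit formula does give further information that we do not recover: a
bound for $\log|\zeta(\frac12+it)|$ by a Dirichlet polynomial of adjustable
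length, and the explicit lower order terms of \cite{CM}.

Like the method of \cite{CS}, ours applies to other $L$-functions. Let $L(f,s)$
be an $L$-function of fixed degree $d$, in the sense of Chapter~5 of \cite{IK},
whose local roots satisfy $|\alpha_j(p)|\le p^\theta$ for some $0\le\theta\le1$.
Write its completion and its analytic conductor as
\[
\Lambda(f,s)=\Big(\frac{q}{\pi^d}\Big)^{s/2}\prod_{j=1}^d
\Gamma\Big(\frac{s+\kappa_j}{2}\Big)L(f,s),\qquad
Q=q\prod_{j=1}^d(3+|\kappa_j|).
\]
Suppose for simplicity that $\Lambda(f,s)$ is entire and that
$\re\kappa_j\ge0$, and assume that all the zeros of $\Lambda(f,s)$ have real
part $\frac12$. Put
\[
F(z)=\frac{2}{\log Q}\frac{\Lambda'}{\Lambda}(f,\tfrac12+z).
\]
For $\re z>0$ the Hadamard product gives $\re F(z)\ge0$, and Stirling's formula
gives
\[
\frac{\log Q}{2}\big(F(z)-1\big)=\frac{L'}{L}(f,\tfrac12+z)+O_d(|1+z|).
\]
Take $\delta=1/\log\log Q$, $b=\frac12+\theta+\delta$ and
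$x=(\delta^2\log Q)^{2/(1+2\theta)}$. On the line $\re s=\frac12+b$ the Euler
product shows that $\frac{L'}{L}(f,s)\ll d/\delta$ and
$|L(f,s)|\le\zeta(1+\delta)^d$. Since $(ex)^b\ll\delta^2\log Q$, condition
\eqref{hyp} holds for large $Q$, and integrating as before we obtain
\[
\log|L(f,\tfrac12)|\le(1+2\theta)\frac{\log2}{2}\frac{\log Q}{\log\log Q}
+O_d\Big(\frac{\log Q\,\log\log\log Q}{(\log\log Q)^2}\Big).
\]
The cases $\theta=0$ and $\theta=1$ give the constants found in \cite{CS} with
and without the Ramanujan conjectures.

\end{document}
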